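\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Leb}{\mathrm{L}}
\newcommand{\Sob}{\mathrm{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}

\title{Maximal regularity for forms of bounded variation:\\ homogeneous trace estimates and an iterated logarithm threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
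\maketitle

\begin{abstract}
We show that a non-autonomous form of bounded variation with the uniform Kato square root property can fail maximal $\Leb^2$-regularity, even if it is absolutely continuous in time. This settles a case of Lions' problem left open by the work of Dier and of Fackler. We also determine exactly how much continuity is missing: a modulus of continuity restores maximal regularity for all such forms if and only if it is dominated by the reciprocal of some iterated logarithm.

Both results come from a dilation invariant trace estimate in which the operator moves with the time scale.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivations and interests}

\subsubsection{The example of an equation with finitely many switches}

Let $V\hookrightarrow H\hookrightarrow V'$ be a Gelfand triple, and let $A(t):V\to V'$ be the operators of uniformly bounded and coercive sesquilinear forms. For $f\in\Leb^2(0,T;H)$ and $u_0\in H$, the problem
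\begin{equation}\tag{ACP}\label{ACP}
u'(t)+A(t)u(t)=f(t),\quad 0<t<T,\qquad u(0)=u_0,
\end{equation}
has a unique solution in $\Leb^2(0,T;V)\cap\Sob^1(0,T;V')$. One speaks of \textbf{maximal regularity} if $u\in\Sob^1(0,T;H)$ whenever $u_0=0$. Lions' problem \cite[p.~68]{Lio61} asks which conditions on $t\mapsto A(t)$ guarantee it.

Suppose that $A$ is piecewise constant with $N$ jumps. On each step, the admissible initial values form the space $\mathrm{D}(A(t)^{1/2})$. If this space always equals $V$, which is Kato's square root property, one can solve step after step. This gives maximal regularity with a constant depending on $N$. Without that property, a single jump can destroy maximal regularity \cite[Section~5]{ADF17}.

For symmetric forms, Dier \cite{Die15} proved that only the total size of the jumps matters, and that bounded variation is sufficient. For Lipschitz forms, the uniform square root property is a known substitute for symmetry \cite{ADLO14}. This leads to the following question.
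\begin{center}
\textit{Do bounded variation and the uniform square root property imply maximal regularity?}
\end{center}
Fackler \cite{Fac17b} obtained a positive answer under a stronger, parameterized, square root property. The general case remained open. It contains the endpoint $\mathrm{W}^{1,1}$ of the line of critical Sobolev spaces recorded as open in \cite[Section~10]{ADF17}.

We prove that the answer is negative, but by a very small margin. According to Theorem~\ref{thm:main}, maximal regularity holds if the form has in addition a modulus of continuity of the type
\[
\omega(r)=\frac{C}{\log\log\cdots\log(1/r)},
\]
with any finite number of logarithms. For every modulus that is not dominated by one of these, there is a counterexample of class $\mathrm{W}^{1,1}$. For $N$ switches of bounded total size, the best constant tends to infinity with $N$, more slowly than every iterated logarithm.

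\subsubsection{On the choice of the trace norm}

In \cite{Gau23}, Gaudin proves maximal regularity for operators that need not be invertible, together with a bound on the solution at each single time. This bound uses the homogeneous norms of \cite{DHMT}. In the Hilbertian $\Leb^2$ case, the norm is
\begin{equation}\label{eq:tracenorm}
\|x\|_{\mathring{\mathcal D}_A(1/2,2)}=\Big(\int_0^{\infty}\|Ae^{-rA}x\|_H^2\dd r\Big)^{1/2}.
\end{equation}
The estimates there are invariant under dilations in time, and they rest on Hardy's inequalities rather than on a spectral gap. A similar \textbf{homogeneous trace estimate} is the central object here.

In a non-autonomous problem, the frequencies of size $1/r$ of $u(s)$ interact with the operators at distance about $r$ from the time $s$. We therefore put $g=Ax$ in \eqref{eq:tracenorm} and let the operator move with $r$. This gives
\begin{equation}\label{eq:moving}
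\int\|e^{-rA(s+r)}g\|_H^2\dd r\qquad\text{and}\qquad\int\|e^{-rA(s-r)^*}g\|_H^2\dd r .
\end{equation}
For step forms of given variation, we show that these two integrals control the maximal regularity constant. Since the estimates are homogeneous, they can be used on arbitrarily many scales at once.

The square root property only bounds \eqref{eq:moving} when the operator is frozen. In our counterexample, it says that each matrix of a family has a bounded triangular truncation. The moving integrals involve a different matrix, whose rows are taken from different members of the family.

\subsection{Notations, definitions}

The spaces $V$ and $H$ are complex separable Hilbert spaces, $V$ is densely embedded in $H$, and $V'$ is the antidual of $V$. Thus $\|x\|_H^2\leqslant\|x\|_V\|x\|_{V'}$ for $x\in V$.

Given $\delta,M>0$, we let $\cF=\cF(\delta,M)$ be the set of $A\in\mathcal L(V,V')$ such that
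\[
\|A\|\leqslant M,\qquad \operatorname{Re}\langle Ax,x\rangle\geqslant\delta\|x\|_V^2\quad(x\in V).
\]
The part of $A$ in $H$ is denoted by the same letter. The subset $\cF_\kappa$ consists of those $A$ for which
\[
\mathrm{D}(A^{1/2})=V,\qquad \kappa^{-1}\|x\|_V\leqslant\|A^{1/2}x\|_H\leqslant\kappa\|x\|_V .
\]
A form has the \textbf{uniform square root property} if all the $A(t)$ lie in the same $\cF_\kappa$. Its variation in $\mathcal L(V,V')$ is denoted by $\Var(A)$.

A \textbf{modulus of continuity} is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ that vanishes only at $0$. A form has modulus $\omega$ if $\|A(t)-A(s)\|\leqslant\omega(|t-s|)$. For $x\geqslant0$ we set
\[
\lg_0x=x,\qquad \lg_{k+1}x=\log(e+\lg_kx),\qquad \lg^*x=\min\{k\geqslant1\,:\,\lg_kx\leqslant2\}.
\]

Unless stated otherwise, the constants $c$, $C$ and those implicit in $\lesssim$ depend only on $\delta$, $M$, $\kappa$ and an upper bound $v$ for the variation. They do not depend on $T$ or on the norm of the embedding $V\hookrightarrow H$.

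\subsection{Road map}

Section~\ref{sec:review} recalls the autonomous estimates and the known non-autonomous results. Section~\ref{sec:moving} bounds the integrals \eqref{eq:moving}. Its main tool replaces $n$ scales by about $(\log n)^2$ scales at a fixed cost. Section~\ref{sec:step} deduces maximal regularity from these bounds for step forms. In Section~\ref{sec:main}, we build the finite dimensional pieces of the counterexample, and then state and prove Theorem~\ref{thm:main}.

\section{Short state of the art for maximal regularity of forms}\label{sec:review}

\subsection{Review of the autonomous estimates}

For $A\in\cF$, the operator $-A$ generates a bounded holomorphic $\mathrm{C}_0$-semigroup on $V'$, and its domain there is $V$. The semigroup is contractive on $H$. We write $V_1=V$, $V_0=H$, $V_{-1}=V'$, and
\[
\cM_Af(t)=A\int_0^te^{-(t-r)A}f(r)\dd r .
\]
The next lemma is classical. The bound for $\cM_A$ goes back to de Simon \cite{dS64}.

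\begin{lemma}\label{lem:auto}
There is $\vartheta>\pi/2$ with the following property. For $A\in\cF$, $a\leqslant b$ in $\{-1,0,1\}$, $|\arg\lambda|\leqslant\vartheta$, $t>0$ and $j\in\{0,1\}$,
\[
\|(\lambda+A)^{-1}\|_{V_a\to V_b}\lesssim|\lambda|^{\frac{b-a}2-1},\qquad
\|A^je^{-tA}\|_{V_a\to V_b}\lesssim t^{-j-\frac{b-a}2},\qquad
\|\cM_A\|_{\Leb^2(H)\to\Leb^2(H)}\lesssim1 .
\]
The differences of these operators for two elements $A,\tilde A\in\cF$ satisfy the same bounds multiplied by $\|A-\tilde A\|$.
\end{lemma}

\begin{proof}
The values $\langle Ax,x\rangle$ lie in a fixed sector of half-angle less than $\pi/2$. Hence
\[
|\lambda|\|x\|_H^2+\|x\|_V^2\lesssim|\langle(\lambda+A)x,x\rangle|,
\]
which gives the resolvent bound for $a\leqslant0\leqslant b$. For $a=b=\pm1$, use
$\lambda(\lambda+A)^{-1}=I-A(\lambda+A)^{-1}=I-(\lambda+A)^{-1}A$.
The difference of resolvents is $(\lambda+A)^{-1}(\tilde A-A)(\lambda+\tilde A)^{-1}$, and we estimate it along $V_a\to V\to V'\to V_b$. The semigroup bounds follow from the Dunford integral. Finally, $\cM_A$ is the Fourier multiplier with symbol $I-i\tau(i\tau+A)^{-1}$, so Plancherel's theorem applies.
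\end{proof}

If $A\in\cF_\kappa$, then $A^*\in\cF_{\kappa'}$ with $\kappa'=\kappa\max(M,1/\delta)$. Indeed, $(A^{1/2}x,A^{*1/2}y)_H=\langle Ax,y\rangle$ for $x\in V$ and $y\in\mathrm{D}(A^*)$. Taking the supremum over $\|A^{1/2}x\|_H=1$ gives the two bounds on $\mathrm{D}(A^*)$, which is dense in $V$ and is a core for $A^{*1/2}$.

We will also use von Neumann's inequality \cite[Section~7.1]{Haa06}: if $A$ is m-accretive on $H$ and $\varphi$ is a rational function bounded on the right half-plane, then
\begin{equation}\label{eq:vN}
\|\varphi(A)\|_{H\to H}\leqslant\sup_{\operatorname{Re}z>0}|\varphi(z)| .
\end{equation}

\subsection{Review of the non-autonomous results}

Lions' theorem \cite{Lio61} solves \eqref{ACP} for every strongly measurable $A:[0,T]\to\cF$. If $f=f_1+f_2\in\Leb^2(0,T;V')$, the solution satisfies the energy estimate
\begin{equation}\label{eq:energy}
\|u\|_{\Leb^\infty(H)}+\|u\|_{\Leb^2(V)}\lesssim\|u_0\|_H+\|f_1\|_{\Leb^1(H)}+\|f_2\|_{\Leb^2(V')}.
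\end{equation}

Maximal regularity holds for H\"older exponents larger than $1/2$ \cite{OS10,HO15}, and for $A\in\Sob^{1/2+\varepsilon}$ \cite{DZ17}. It can fail for symmetric forms of class $\mathrm{C}^{1/2}$ \cite{Fac17a}. Niebel \cite{Nie26} has recently shown that it can fail at this endpoint for operators in divergence form as well.

Bounded variation is not comparable with these conditions. Besides the result quoted in the introduction, which covers elliptic operators on suitable domains, Fackler \cite{Fac17b} proves maximal $\Leb^p$-regularity for $1<p<2$ for forms of bounded variation.

For $p=2$ and under the uniform square root property alone, the closest result is that of Achache and Ouhabaz \cite{AO19}. They require $A$ to be piecewise $\Sob^{1/2}$, and they impose an integrability condition which follows from $\int_0^1\omega(r)^2\dd r/r<\infty$. A form of bounded variation with modulus $\omega$ satisfies
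\[
\int_0^{T-h}\|A(t+h)-A(t)\|^2\dd t\leqslant h\,\omega(h)\Var(A).
\]
Their theorem therefore applies under the Dini condition $\int_0^1\omega(r)\dd r/r<\infty$, which already excludes $\omega(r)=1/\log(1/r)$.

\section{The homogeneous trace norm with a moving operator}\label{sec:moving}

In this section, $(A_r)_{r>0}$ is a path in $\cF$ of variation at most $v$, and $g\in V'$ satisfies $\|g\|_{V'}=1$. We set
\[
x_j=(2^j+A_{2^{-j}})^{-1}g,\qquad j\in\mathbb Z .
\]
For a finite set of integers $P=\{j_0<\dots<j_n\}$, which we say has $n$ gaps, we put
\[
W(P)=\sum_{i=1}^n\|x_{j_i}-x_{j_{i-1}}\|_V^2,\qquad
v(P)=\sum_{i=1}^n\|A_{2^{-j_i}}-A_{2^{-j_{i-1}}}\| .
\]

\subsection{From the semigroup to increments of the resolvent}

The first lemma is a discrete Hardy inequality.

\begin{lemma}\label{lem:hardy}
We have
\[
\int_0^\infty\|e^{-rA_r}g\|_H^2\dd r\lesssim1+\sum_{j\in\mathbb Z}\|x_{j+1}-x_j\|_V^2 .
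\]
\end{lemma}

\begin{proof}
Let $v_j$ be the variation of the path on $[2^{-j-1},2^{-j}]$, and let $d_j=\|x_{j+1}-x_j\|_V+v_j$. By Lemma~\ref{lem:auto}, $\|x_j\|_V+2^{j/2}\|x_j\|_H\lesssim1$. Subtracting the equations for $x_{j+1}$ and $x_j$ gives
\[
\|2x_{j+1}-x_j\|_{V'}\lesssim2^{-j}d_j .
\]
Now consider
\[
z_j=(2x_{j+2}-x_{j+1})-(2x_{j+1}-x_j)=2(x_{j+2}-x_{j+1})-(x_{j+1}-x_j).
\]
We estimate the first expression in $V'$ and the second in $V$. This yields $2^{j/2}\|z_j\|_H\lesssim d_j+d_{j+1}$.

Put $y_j=2^{j/2}x_j$, and let $S$ be the shift $(Sy)_j=y_{j+1}$. Then
\[
2^{j/2}z_j=\big((S-2^{1/2})(S-2^{-1/2})y\big)_j .
\]
Each factor is inverted by a Neumann series which converges both on $\ell^\infty(\mathbb Z;H)$ and on $\ell^2(\mathbb Z;H)$. Since $y$ is bounded, we obtain $\sum_j2^j\|x_j\|_H^2\lesssim\sum_jd_j^2$.

Finally, for $2^{-j-1}\leqslant r\leqslant2^{-j}$, Lemma~\ref{lem:auto} gives
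\[
\|e^{-rA_r}g\|_H\lesssim2^j\|(2^j+A_r)^{-1}g\|_H\lesssim2^j\|x_j\|_H+2^{j/2}v_j .
\]
We square, integrate and sum over $j$, using $\sum_jv_j^2\leqslant v^2$.
\end{proof}

The square root property enters only through the following lemma.

\begin{lemma}\label{lem:frozen}
Let $A\in\cF_\kappa$, $0<\lambda_0<\dots<\lambda_n$ and $y_i=(\lambda_i+A)^{-1}g$. Then
\[
\sum_{i=1}^n\|y_i-y_{i-1}\|_V^2\leqslant4\kappa^4\|y_n-y_0\|_V^2\lesssim1 .
\]
\end{lemma}

\begin{proof}
We have $y_i-y_{i-1}=\varphi_i(A)(y_n-y_0)$, where
\[
\varphi_i(z)=\frac{(\lambda_0+z)(\lambda_n+z)}{\lambda_n-\lambda_0}\cdot\frac{\lambda_i-\lambda_{i-1}}{(\lambda_{i-1}+z)(\lambda_i+z)} .
\]
For $\operatorname{Re}z\geqslant0$ and $\lambda>0$, we have $2^{-1/2}(\lambda+|z|)\leqslant|\lambda+z|\leqslant\lambda+|z|$. Hence $\sum_i|\varphi_i(z)|\leqslant2\sum_i\varphi_i(|z|)=2$. By \eqref{eq:vN}, $\|\sum_i\pm\varphi_i(A)\|_{H\to H}\leqslant2$ for every choice of signs. Apply this to $A^{1/2}(y_n-y_0)$, average the squared norm over all signs, and use the equivalence of $\|A^{1/2}\cdot\|_H$ and $\|\cdot\|_V$.
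\end{proof}

\subsection{Reducing the number of scales}

For a finite sequence $y=(y_0,\dots,y_n)$ in $V$ or $V'$, we define the norm
\[
[y]=\max_i\|y_i\|+\max_{i_0<\dots<i_p}\Big(\sum_{l=1}^p\|y_{i_l}-y_{i_{l-1}}\|^2\Big)^{1/2}.
\]
The next proof uses the dyadic decomposition of Rademacher and Menshov, in the way it is used to compare the spaces $U^2$ and $V^2$, see \cite{HHK09}.

\begin{lemma}\label{lem:pert}
Let $0<\lambda_0<\dots<\lambda_n$, $A_0\in\cF_\kappa$ and $A_1,\dots,A_n\in\cF$. Put
\[
\varepsilon=\sum_{i=1}^n\|A_i-A_{i-1}\|,\qquad y_i=(\lambda_i+A_i)^{-1}g,\qquad y_i^0=(\lambda_i+A_0)^{-1}g .
\]
There is $c>0$ such that $\varepsilon\lg_1n\leqslant c$ implies $[y-y^0]\lesssim\varepsilon\lg_1n$.
\end{lemma}

\begin{proof}
For a sequence $h$ in $V'$, let $(\mathcal Rh)_i=(\lambda_i+A_0)^{-1}h_i$.

\textbf{Step 1:} Suppose that $h$ equals a constant $h_J$ on each member $J$ of a family of disjoint intervals of integers, and vanishes elsewhere. We claim that $[\mathcal Rh]^2\lesssim\sum_J\|h_J\|_{V'}^2$.

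Fix a subsequence. By Lemma~\ref{lem:frozen}, the increments with both ends in the same $J$ contribute at most $C\|h_J\|_{V'}^2$. Any other increment is bounded by the values at its two ends. The values on $J$ are at most $C\|h_J\|_{V'}$, and each $J$ contains an end of at most two such increments. This proves the claim.

\textbf{Step 2:} For a general $h$, put $i^{(l)}=2^l\lfloor i/2^l\rfloor$ and write
\[
h_i=h_0+\sum_{l\geqslant0}\big(h_{i^{(l)}}-h_{i^{(l+1)}}\big).
\]
At most $3\lg_1n$ terms of the sum are nonzero sequences. The $l$-th term equals $h_{a2^l}-h_{(a-1)2^l}$ on $[a2^l,(a+1)2^l)$ when $a$ is odd, and it vanishes there when $a$ is even. Step~1 therefore gives $[\mathcal Rh]\lesssim[h]\lg_1n$.

\textbf{Step 3:} Let $(By)_i=(A_i-A_0)y_i$. The product rule for increments gives $[By]\lesssim\varepsilon[y]$. Since $y=y^0-\mathcal RBy$, we obtain $[y-y^0]\leqslant C\varepsilon[y]\lg_1n$. Moreover $[y^0]\lesssim1$ by Lemma~\ref{lem:frozen}. For small $c$, it follows that $[y]\lesssim1$, and the lemma is proved.
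\end{proof}

\begin{lemma}\label{lem:coarse}
Assume that the path takes its values in $\cF_\kappa$. Let $P$ have $n\geqslant1$ gaps, and let $k\geqslant1$. There is $P^{(k)}\subset P$, with the same endpoints as $P$ and at most $C(\lg_kn)^2$ gaps, such that
\[
W(P)\leqslant C^k\big(W(P^{(k)})+v(P)\big).
\]
The constant $C$ does not depend on $k$.
\end{lemma}

\begin{proof}
\textbf{Step 1:} The case $k=1$. Let $\ell=\lg_1n\geqslant1$. Starting from the left, cut $P$ into maximal groups $G$ of consecutive points with $v(G)\leqslant c\ell^{-2}$, where $c$ comes from Lemma~\ref{lem:pert}. Each group but the last, together with the gap that follows it, carries a variation larger than $c\ell^{-2}$. There are thus at most $1+v\ell^2/c$ groups. Let $P^{(1)}$ consist of the first and last points of the groups.

Consider a group with endpoints $a<b$, and put $x_j^0=(2^j+A_{2^{-a}})^{-1}g$. We use Lemma~\ref{lem:pert} to replace $x$ by $x^0$, then Lemma~\ref{lem:frozen}, and then Lemma~\ref{lem:pert} again:
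\[
W(G)^{1/2}\lesssim\|x_b^0-x_a^0\|_V+v(G)\ell\lesssim\|x_b-x_a\|_V+v(G)\ell .
\]
We have $\sum_Gv(G)^2\ell^2\leqslant c\,v(P)$, and the gaps between groups are also gaps of $P^{(1)}$. Hence $W(P)\lesssim W(P^{(1)})+v(P)$.

\textbf{Step 2:} We iterate Step~1, noting that $v(P^{(1)})\leqslant v(P)$. To count the gaps, use $\lg_1(Cy^2)\leqslant(2+\log C)\lg_1y$ for $C\geqslant1$. It shows that the bound $C(\lg_kn)^2$ propagates from $k$ to $k+1$ once $C$ is large enough.
\end{proof}

\subsection{Two bounds for the moving norm}

\begin{proposition}\label{prop:moving}
Let $(A_r)_{r>0}$ be a path in $\cF_\kappa$ of variation at most $v$, and let $\|g\|_{V'}=1$.
\begin{enumerate}
\item If the path is piecewise constant with at most $N\geqslant0$ jumps, then
\[
\int_0^\infty\|e^{-rA_r}g\|_H^2\dd r\leqslant C^{\lg^*N}.
\]
\item Suppose that the path is constant on $[T,\infty)$. Suppose also that, for some $A_*\in\cF_\kappa$ and $k\geqslant1$,
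\[
\|A_r-A_*\|\leqslant \frac{C_0}{\lg_k(1/r)},\qquad0<r\leqslant1 .
\]
Then $\int_0^\infty\|e^{-rA_r}g\|_H^2\dd r\lesssim_{k,C_0,T}1$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:hardy}, it suffices to bound $\sum_j\|x_{j+1}-x_j\|_V^2$.

\textbf{Step 1:} Proof of (i). Let $Q$ be a finite interval of integers. It splits into at most $2N+1$ runs on which $A_{2^{-j}}$ is constant, whatever the values at the jump points. Let $P$ be the set of endpoints of these runs. By Lemma~\ref{lem:frozen}, $W(Q)\lesssim W(P)$.

Apply Lemma~\ref{lem:coarse} with $k=\lg^*N$. The set $P$ has at most $4N+1$ gaps and $\lg_k(4N+1)\leqslant\lg_kN+2\leqslant4$. So $P^{(k)}$ has a bounded number of gaps, and $W(P^{(k)})\lesssim1$. This gives $W(Q)\leqslant C^k$, uniformly in $Q$.

\textbf{Step 2:} Proof of (ii). The operator $A_{2^{-j}}$ is constant for $2^{-j}\geqslant T$. By Lemma~\ref{lem:frozen}, the sum over $j<0$ is at most $C(1+\log_+T)$.

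For $j\geqslant0$, define $n_0=0$, $n_{i+1}=2^{n_i}$, and
\[
P_i=\{n_i,n_i+1,\dots,n_{i+1}\},\qquad q_i=\lg_kn_{i+1}.
\]
Lemma~\ref{lem:coarse}, applied with $k+1$, gives a set $P_i'\subset P_i$ with at most $C(\lg_1q_i)^2$ gaps such that
\[
W(P_i)\lesssim_kW(P_i')+v(P_i).
\]
Let $x_j^*=(2^j+A_*)^{-1}g$, and define $W^*$ from $x^*$ as $W$ was defined from $x$. For $j\in P_i$, we have $\|A_{2^{-j}}-A_*\|\leqslant C_0/q_i$. Hence $\|x_j-x_j^*\|_V\lesssim C_0/q_i$, and
\[
W(P_i)\lesssim_{k,C_0}W^*(P_i')+\Big(\frac{\lg_1q_i}{q_i}\Big)^2+v(P_i).
\]
We now sum over $i$. The first terms have a bounded sum by Lemma~\ref{lem:frozen}, and $\sum_iv(P_i)\leqslant v$. The middle terms are summable because $q_i\gtrsim_kn_{i+1-k}\geqslant2^{i-k}$ for $i\geqslant k$.
\end{proof}

\section{From trace estimates to maximal regularity for step forms}\label{sec:step}

In this section, $A:[0,T]\to\cF$ is right-continuous and piecewise constant, with $\Var(A)\leqslant v$. Its jumps are $B_i=A(t_i)-A(t_i-)\neq0$, at times $0<t_1<\dots<t_N<T$. For an interval $I$, we set $\mu(I)=\sum_{t_i\in I}\|B_i\|$. We assume that $K\geqslant1$ satisfies
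\begin{equation}\label{eq:K}
\int_s^T\|e^{-(t-s)A(t)}g\|_H^2\dd t+\int_0^s\|e^{-(s-t)A(t)^*}g\|_H^2\dd t\leqslant K^2\|g\|_{V'}^2
\end{equation}
for all $s\in[0,T]$ and $g\in V'$. No constant in this section depends on $N$.

The evolution family $U(t,s)$ is a finite product of semigroup operators. We define
\[
(\Phi_sg)(t)=U(t,s)g\quad(t>s),\qquad\Psi_sf=\int_0^sU(s,r)f(r)\dd r .
\]
For $u_0=0$, the solution of \eqref{ACP} is $u(s)=\Psi_sf$, and we put $\cM f=A(\cdot)u$.

The \textbf{reversed form} $t\mapsto A(T-t)^*$, made right-continuous, satisfies the same assumptions. Its evolution family is $U(T-s,T-t)^*$.

\subsection{The trace operators}

We compare $U$ with semigroups whose coefficient is frozen at the current time, as in \cite{AT87}.

\begin{lemma}\label{lem:trace}
\leavevmode
\begin{enumerate}
\item We have $\|U(t,s)\|_{V'\to V'}\lesssim1$ and
\begin{gather*}
\|\Phi_s\|_{V'\to\Leb^2(H)}+\|\Psi_s\|_{\Leb^2(H)\to V}\lesssim K,\\
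\|U(t,s)\|_{V'\to H}+\|U(t,s)\|_{H\to V}\lesssim K(t-s)^{-1/2}.
\end{gather*}
\item Let $F:[\sigma,\tau]\to V'$ be right-continuous and piecewise $\mathrm{C}^1$. Let $w'+A(t)w=F$ on $(\sigma,\tau)$, with $w(\sigma)\in V$. Then
\begin{equation}\label{eq:deriv}
w'(t)=U(t,\sigma)\big(F(\sigma)-A(\sigma)w(\sigma)\big)+\int_{(\sigma,t]}U(t,r)\dd F(r)-\sum_{\sigma<t_i\leqslant t}U(t,t_i)B_iw(t_i),
\end{equation}
and
\[
\sup\|w\|_V+K^{-1}\|w'\|_{\Leb^2(\sigma,\tau;H)}\lesssim\|w(\sigma)\|_V+\sup\|F\|_{V'}+\Var(F).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1:} The function $t\mapsto e^{-(t-s)A(t)}g$ solves the homogeneous equation on each step. At $t_i>s$, it jumps by $\Delta_ig$, where
\[
\Delta_i=e^{-(t_i-s)A(t_i)}-e^{-(t_i-s)A(t_i-)},\qquad\|\Delta_i\|_{V'\to V'}\lesssim\|B_i\|,
\]
by Lemma~\ref{lem:auto}. Therefore
\[
U(t,s)=e^{-(t-s)A(t)}-\sum_{s<t_i\leqslant t}U(t,t_i)\Delta_i .
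\]
It follows that $\|\Phi_s\|\leqslant K+C\sum_{t_i>s}\|B_i\|\|\Phi_{t_i}\|$. Downward induction on the steps gives $\|\Phi_s\|\leqslant Ke^{Cv}$. The same induction bounds $U(t,s)$ on $V'$.

The function $t\mapsto\|U(t,s)g\|_H$ is nonincreasing for $t>s$. Hence $(t-s)\|U(t,s)g\|_H^2\leqslant\|\Phi_sg\|^2_{\Leb^2(H)}$. The two remaining bounds in (i) follow by duality from those just proved, applied to the reversed form.

\textbf{Step 2:} On an interval where $A$ is constant and $F$ is $\mathrm{C}^1$, semigroup theory on $V'$ shows that $w$ is continuous in $V$, and that $w'$ is the mild solution of $y'+Ay=F'$. At the endpoints of these intervals, $w'=F-Aw$ jumps by the jump of $F$, minus $B_iw(t_i)$ if the endpoint is $t_i$. This proves \eqref{eq:deriv}.

Let $D$ be the right-hand side of the estimate in (ii). We use $\delta\|w\|_V\leqslant\|F-w'\|_{V'}$ and take left limits in \eqref{eq:deriv}. This gives
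\[
\|w(t)\|_V\lesssim D+\sum_{\sigma<t_i<t}\|B_i\|\|w(t_i)\|_V .
\]
The discrete Gronwall inequality yields $\sup\|w\|_V\lesssim D$. The bound for $w'$ then follows from \eqref{eq:deriv}, Minkowski's inequality and (i).
\end{proof}

\subsection{The interaction across one point}

From now on in this section, norms of operators acting on functions are taken on $\Leb^2(0,T;H)$. We define
\[
\cM^0=\cM_{A(0)}+\sum_i\one_{(t_i,T)}\big(\cM_{A(t_i)}-\cM_{A(t_i-)}\big),
\]
so that $\cM^0f(t)=\cM_{A(t)}f(t)$. By Lemma~\ref{lem:auto}, $\|\cM^0\|\lesssim1$.

Let $I\subset(0,T)$ be an open interval and $s\in I$. Denote by $I^-$ and $I^+$ the parts of $I$ to the left and to the right of $s$, and put
\begin{equation}\label{eq:E}
E=\one_{I^+}\big(\Phi_sA(s)\Psi_s-\cM_{A(s)}\big)\one_{I^-}.
\end{equation}
The norm of $E$ need not be of the order of $\mu(I)$. The next lemma shows that certain parts of $E$ are small.

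\begin{lemma}\label{lem:E}
\leavevmode
\begin{enumerate}
\item We have $\|E\|\lesssim K^2$ and $\|\one_{I^+}(\cM-\cM^0)\one_{I^-}-E\|\lesssim K^2\mu(I)$.
\item Let $\rho>0$, and let $X\subset I^+$ and $Y\subset I^-$ be measurable. Suppose that one of the two sets lies at distance at least $\rho$ from $s$, and the other is contained in $[s-2\rho,s+2\rho]$. Then $\|\one_XE\one_Y\|\lesssim K^2\mu(I)$.
\item For every measurable $X\subset I$,
\[
\|\one_XE\|+\|E\one_X\|\lesssim K^2\Big(\int_X\frac{\dd t}{|t-s|}\Big)^{1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\mu=\mu(I)$.

\textbf{Step 1:} Proof of (i). The bound on $E$ follows from Lemmas~\ref{lem:auto} and~\ref{lem:trace}. If $f$ is supported in $I^-$ and $t\in I^+$, then \eqref{eq:deriv} with $F=0$ gives
\[
\cM f(t)=U(t,s)A(s)\Psi_sf+\sum_{s<t_i\leqslant t}U(t,t_i)B_i\Psi_{t_i}f .
\]
Hence
\begin{equation}\label{eq:Eprime}
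\|\one_{I^+}(\cM-\cM_{A(s)})\one_{I^-}-E\|\lesssim K^2\mu .
\end{equation}
The definition of $\cM^0$ also gives $\|\one_{I^+}(\cM^0-\cM_{A(s)})\|\lesssim\mu$. This proves (i).

\textbf{Step 2:} Proof of (ii) when $X$ is the distant set. We may assume that $s+\rho\in I$. Let $f$ be supported in $Y$, with $\|f\|_{\Leb^2(H)}=1$, so that $\|f\|_{\Leb^1(H)}\lesssim\rho^{1/2}$. Let $u$ and $u^0$ be the solutions with zero initial value for $A(\cdot)$ and for the constant operator $A(s)$. Their difference $w=u-u^0$ vanishes at the left endpoint of $I$, and solves
\[
w'+A(t)w=F,\qquad F=(A(s)-A(t))u^0 .
\]
Two applications of \eqref{eq:energy} give $\|u^0\|_{\Leb^2(V)}\lesssim\rho^{1/2}$ and $\|w\|_{\Leb^2(I;V)}\lesssim\mu\rho^{1/2}$. We can thus choose $\sigma\in(s+\rho/2,s+\rho)$ with $\|w(\sigma)\|_V\lesssim\mu$.

For $t>s$, Lemma~\ref{lem:auto} gives
\[
\|u^0(t)\|_V\lesssim\rho^{1/2}(t-s)^{-1/2},\qquad\|(u^0)'(t)\|_V\lesssim\rho^{1/2}(t-s)^{-3/2}.
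\]
Consequently, $\sup\|F\|_{V'}+\Var(F)\lesssim\mu$ on the part of $I$ to the right of $\sigma$. By Lemma~\ref{lem:trace}(ii), $\|w'\|_{\Leb^2(X;H)}\lesssim K\mu$. Since $w'=-(\cM-\cM_{A(s)})f$ on $I^+$, we conclude with \eqref{eq:Eprime}.

\textbf{Step 3:} Proof of (ii) when $Y$ is the distant set. After the reflection $t\mapsto T-t$, the adjoint of $E$ becomes the operator \eqref{eq:E} of the reversed form, except that $A(s)^*$ stands in place of $A(s-)^*$. By Lemmas~\ref{lem:auto} and~\ref{lem:trace}, this change has norm at most $CK^2\mu$. Step~2 then applies.

\textbf{Step 4:} Proof of (iii). By Lemma~\ref{lem:trace}(i),
\[
\|\one_X\Phi_s\|+\|\Psi_s\one_X\|\lesssim K\Big(\int_X\frac{\dd t}{|t-s|}\Big)^{1/2}.
\]
This handles the first term of $E$. The second term has a kernel of norm at most $C/(t-r)$ for $r<s<t$. After restricting $t$ or $r$ to $X$, the square integral of this bound is at most $C\int_X\dd t/|t-s|$.
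\end{proof}

\subsection{Summation over the jumps}

\begin{proposition}\label{prop:step}
Under assumption \eqref{eq:K}, the solution of \eqref{ACP} satisfies
\[
\sup_t\|u(t)\|_V+\|u'\|_{\Leb^2(H)}+\|A(\cdot)u\|_{\Leb^2(H)}\lesssim K^2\big(\|f\|_{\Leb^2(H)}+\|u_0\|_V\big).
\]
\end{proposition}

\begin{proof}
Lemma~\ref{lem:trace} treats the initial value and the supremum. It remains to prove that $\|\cM-\cM^0\|\lesssim K^2$.

\textbf{Step 1:} Splitting the time interval. We start from $(0,T)$, which has generation $0$. If an open interval $I$ of generation $m$ contains a jump, we choose a jump point $s\in I$ with $\mu(I^\pm)\leqslant\mu(I)/2$. We write $I_s=I$, we say that $s$ has generation $m$, and we give generation $m+1$ to the two intervals $I_s^\pm$.

The process ends at the steps of $A$, and each jump point is chosen exactly once. Intervals of generation $m$ are pairwise disjoint and satisfy $\mu(I)\leqslant2^{-m}v$.

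Both $\cM$ and $\cM^0$ are causal, and $\one_J\cM\one_J=\one_J\cM^0\one_J$ for each step $J$. Hence
\begin{equation}\label{eq:split}
\cM-\cM^0=\sum_s\one_{I_s^+}(\cM-\cM^0)\one_{I_s^-}.
\end{equation}
Let $E_s$ be the operator \eqref{eq:E} for $(I_s,s)$. By Lemma~\ref{lem:E}(i), the term of index $s$ differs from $E_s$ by at most $CK^22^{-m}$ in norm.

\textbf{Step 2:} Restriction to a small neighbourhood of $s$. Put
\[
d_s=\min(|I_s^-|,|I_s^+|),\qquad O_s=\{t\,:\,|t-s|<8^{-m-1}d_s\},\qquad\rho_i=2^i8^{-m-1}d_s .
\]
Then $\rho_{3m+3}=d_s$. For $(t,r)\in I_s^+\times I_s^-$, write $x=t-s$ and $y=s-r$. We always have $\min(x,y)<d_s$. So the region $\max(x,y)\geqslant\rho_0$ is the disjoint union of the rectangles
\[
\{\rho_i\leqslant x<\rho_{i+1},\ y<\rho_{i+1}\},\qquad\{x<\rho_i,\ \rho_i\leqslant y<\rho_{i+1}\},\qquad0\leqslant i<3m+3,
\]
and of $\{x\geqslant d_s>y\}$ and $\{y\geqslant d_s>x\}$. Lemma~\ref{lem:E}(ii) applies to each of them. Thus
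\[
\|E_s-\one_{O_s}E_s\one_{O_s}\|\lesssim K^2(m+1)2^{-m}.
\]

\textbf{Step 3:} Making the neighbourhoods disjoint. Let $X_s$ be the union of the sets $O_{s'}$ over all jump points $s'\in I_s\setminus\{s\}$, and let $Z_s=O_s\setminus X_s$. Any two intervals $I_s$ are nested or disjoint, so the sets $Z_s$ are pairwise disjoint.

A jump point $s'\in I_s\setminus\{s\}$ has a generation $m'>m$, and there are at most $2^{m'-m}$ such points of generation $m'$. Since $s\notin I_{s'}$, we have $|s-s'|\geqslant d_{s'}$. Therefore
\[
\int_{X_s}\frac{\dd t}{|t-s|}\leqslant\sum_{m'>m}2^{m'-m}\cdot4\cdot8^{-m'-1}\leqslant8^{-m}.
\]
By Lemma~\ref{lem:E}(iii), $\|\one_{O_s}E_s\one_{O_s}-\one_{Z_s}E_s\one_{Z_s}\|\lesssim K^22^{-m}$.

\textbf{Step 4:} Conclusion. We have rewritten \eqref{eq:split} as
\[
\cM-\cM^0=\sum_s\one_{Z_s}E_s\one_{Z_s}+\sum_sR_s ,
\]
where $R_s=\one_{I_s}R_s\one_{I_s}$ and $\|R_s\|\lesssim K^2(m+1)2^{-m}$. The first sum is block diagonal, so its norm is at most $\sup_s\|E_s\|\lesssim K^2$. In the second sum, the terms of a given generation also form a block diagonal operator. Its norm is therefore at most $CK^2\sum_m(m+1)2^{-m}$.
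\end{proof}

\section{The threshold for maximal regularity}\label{sec:main}

\subsection{Preliminary lemmas}

We now build the pieces of the counterexample. Three ingredients come from earlier work. The logarithmic growth of the triangular truncation of the Hilbert matrix is classical, see \cite{KP70}. This type of obstruction lies behind McIntosh's counterexample to the square root property \cite{McI72}. Detecting a failure of maximal regularity through the trace at one time is the method of Dier's example, see \cite[Section~5]{ADF17}. The task here is to accumulate the obstruction while keeping the square root property uniform.

Let $\cT$ be the map that keeps the entries of a matrix lying strictly below the diagonal. Fix integers $n\geqslant1$ and $L_1\geqslant e^{10}$, and define
\[
N_0=1,\qquad N_j=L_1\cdots L_j,\qquad L_{j+1}=\lceil\exp(N_j^2)\rceil\quad(j\geqslant1).
\]
We write $N=N_n$, $\varepsilon_j=1/\log L_j$ and $\varepsilon=\varepsilon_1\leqslant1/10$. Then
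\begin{equation}\label{eq:eps}
\sum_{j=1}^nN_{j-1}\varepsilon_j\leqslant\varepsilon+\sum_{j\geqslant1}N_j^{-1}\leqslant3\varepsilon .
\end{equation}
Moreover $\lg_2N_{j+1}\leqslant N_j$ for $j\geqslant1$, and $\lg_2(N^{2N+1})\leqslant N$. Hence
\begin{equation}\label{eq:tower}
\lg_{2n}(N^{2N+1})\leqslant L_1 .
\end{equation}

\begin{lemma}\label{lem:matrix}
There are $N\times N$ matrices $\beta_1,\dots,\beta_N$ with zero diagonal and a unit vector $\mathbf e\in\mathbb C^N$ with the following properties, where $\beta_0=\beta_{N+1}=0$.
\begin{enumerate}
\item $\|\beta_a\|\leqslant10\varepsilon$ and $\sum_{a=0}^N\|\beta_{a+1}-\beta_a\|\leqslant20\varepsilon$.
\item $\|\cT\beta_a\|\leqslant4$ for all $a$.
\item The matrix $G$ whose $a$-th row is the $a$-th row of $\cT\beta_a$ satisfies $(G\mathbf e,\mathbf e)\geqslant n/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1:} The construction. Let $h_j$ be the $L_j\times L_j$ matrix with entries $\varepsilon_j/(b-c)$ for $b\neq c$ and zero diagonal. Let $\mathbf e_j\in\mathbb C^{L_j}$ be the unit vector with equal positive entries. Hilbert's inequality gives $\|h_j\|\leqslant\pi\varepsilon_j$. Summing along diagonals, we also find
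\[
\|\cT h_j\|\leqslant\varepsilon_j\sum_{d=1}^{L_j-1}\frac1d\leqslant2,\qquad
(\cT h_j\mathbf e_j,\mathbf e_j)=\varepsilon_j\sum_{d=1}^{L_j-1}\frac{L_j-d}{L_jd}\geqslant1-\varepsilon_j\geqslant\frac12 .
\]
We identify $\{1,\dots,N\}$ with $\prod_j\{1,\dots,L_j\}$ in lexicographic order, so that $\mathbb C^N=\bigotimes_j\mathbb C^{L_j}$. Let $p_b$ be the projection onto the $b$-th coordinate, and let $q_j$ be the orthogonal projection onto $\mathbb C\mathbf e_j$. For $a=(a_1,\dots,a_n)$, put
\[
\beta_a=\sum_{j=1}^nD_{a,j},\qquad
D_{a,j}=p_{a_1}\otimes\dots\otimes p_{a_{j-1}}\otimes h_j\otimes q_{j+1}\otimes\dots\otimes q_n .
\]
An entry $(b,c)$ of $D_{a,j}$ can be nonzero only if $b$ and $c$ first differ at position $j$. Thus $D_{a,j}$ has zero diagonal, and $\cT D_{a,j}$ is obtained by replacing $h_j$ with $\cT h_j$.

\textbf{Step 2:} Proof of (i). As $a$ increases, $D_{a,j}$ takes $N_{j-1}$ successive values, each of norm at most $\pi\varepsilon_j$. Its variation, starting and ending at $0$, is at most $2\pi N_{j-1}\varepsilon_j$. We conclude with \eqref{eq:eps}.

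\textbf{Step 3:} Proof of (ii). In $\cT D_{a,j}$, replace $\cT h_j$ by $(I-p_{a_j})(\cT h_j)(I-p_{a_j})$. This removes one row and one column of $\cT h_j$, each of Euclidean norm at most $\|h_j\|$. The total error is at most $2\pi\sum_j\varepsilon_j\leqslant2$.

The modified $j$-th term has norm at most $2$. It acts within the span of the coordinates that first differ from $a$ at position $j$. These subspaces are orthogonal for distinct $j$, so the sum of the modified terms has norm at most $2$.

\textbf{Step 4:} Proof of (iii). The $a$-th row of $\cT D_{a,j}$ does not change if we replace each $p_{a_i}$ by the identity. Hence
\[
G=\sum_{j=1}^nI\otimes\dots\otimes I\otimes\cT h_j\otimes q_{j+1}\otimes\dots\otimes q_n .
\]
For $\mathbf e=\mathbf e_1\otimes\dots\otimes\mathbf e_n$, we get $(G\mathbf e,\mathbf e)=\sum_j(\cT h_j\mathbf e_j,\mathbf e_j)\geqslant n/2$.
\end{proof}

We turn these matrices into a form on $[0,2]$. Fix a smooth nonincreasing function $\theta$ with $\theta=1$ on $(-\infty,1]$, $\theta=0$ on $[2,\infty)$ and $|\theta'|\leqslant2$. Put
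\[
\lambda_a=N^{2a},\qquad r_a=N^{-2a-1},\qquad\beta(r)=\sum_{a=0}^N(\beta_{a+1}-\beta_a)\,\theta(r/r_a).
\]
Then $\beta$ vanishes outside $[r_N,2/N]$, and $\beta(r)=\beta_a$ when $2/N\leqslant\lambda_ar\leqslant N$. Every value of $\beta$ is a convex combination of two consecutive matrices $\beta_a$. By Lemma~\ref{lem:matrix}(i),
\begin{equation}\label{eq:beta}
\|\beta(r)\|\leqslant10\varepsilon\leqslant1,\qquad\Var(\beta)\leqslant20\varepsilon,\qquad\|\beta(r)-\beta(r')\|\leqslant40\varepsilon\min\Big(1,\frac{|r-r'|}{r_N}\Big).
\end{equation}
Let $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_N)$ and $H=\mathbb C^N\oplus\mathbb C^N$. Let $V$ be the same space, normed by $\|x\|_V^2=\|\Lambda^{1/2}x_1\|^2+\|\Lambda^{1/2}x_2\|^2$. For $0<\eta\leqslant1$, we define
\begin{equation}\label{eq:block}
A(t)=\begin{pmatrix}\Lambda&0\\ \eta\Lambda^{1/2}\beta(1-t)\Lambda^{1/2}&\Lambda\end{pmatrix}.
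\end{equation}
The norm of $A(t)-A(s)$ in $\mathcal L(V,V')$ is $\eta\|\beta(1-t)-\beta(1-s)\|$.

\begin{lemma}\label{lem:block}
The form \eqref{eq:block} takes its values in $\cF_{1+5\eta}(\frac12,2)$. There is $f$, supported in $[0,1]$ and with $\|f\|_{\Leb^2(H)}\leqslant4$, such that the solution of \eqref{ACP} with $u_0=0$ satisfies
\[
2\|u'\|_{\Leb^2(1,2;H)}\geqslant\|u(1)\|_V\geqslant\eta\Big(\frac n2-7\Big).
\]
Both statements remain true if $\theta$ is replaced by $\one_{(-\infty,1]}$.
\end{lemma}

\begin{proof}
We use several times that an $N\times N$ matrix with entries bounded by $1/N$ has norm at most $1$. The smoothness of $\theta$ plays no role.

\textbf{Step 1:} The square root property. Boundedness and coercivity follow from $\|\beta\|\leqslant1$. Fix $t$, write $\beta=\beta(1-t)$, and define a matrix $Y$ by
\[
Y(b,c)=\frac{\lambda_b^{1/2}}{\lambda_b^{1/2}+\lambda_c^{1/2}}\,\beta(b,c).
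\]
The matrix
\[
\begin{pmatrix}I&0\\ \eta Y&I\end{pmatrix}\begin{pmatrix}\Lambda^{1/2}&0\\0&\Lambda^{1/2}\end{pmatrix}
\]
has positive spectrum and its square is $A(t)$. So it equals $A(t)^{1/2}$. Since $\beta$ has zero diagonal, the entries of $Y-\cT\beta$ are bounded by $1/N$. Lemma~\ref{lem:matrix}(ii) and convexity give $\|Y\|\leqslant5$. The first factor above and its inverse thus have norm at most $1+5\eta$.

\textbf{Step 2:} The trace at time $1$. Put
\[
u_1(t)=\min(2t,1)\,\Lambda^{-1/2}e^{-|1-t|\Lambda}\mathbf e,\qquad f=(u_1'+\Lambda u_1,\,0).
\]
Then $f=0$ for $t>1$. We have $\|\Lambda u_1\|_{\Leb^2}\leqslant1$ and $\|u_1'\|_{\Leb^2}\leqslant3$, so $\|f\|_{\Leb^2(H)}\leqslant4$. The solution is $(u_1,u_2)$, where $u_2$ is given by Duhamel's formula. As $\beta$ is supported in $(0,\frac12)$,
\[
\Lambda^{1/2}u_2(1)=-\eta\tilde G\mathbf e,\qquad
\tilde G(b,c)=\int_0^\infty\lambda_be^{-r(\lambda_b+\lambda_c)}\beta(r)(b,c)\dd r .
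\]
The diagonal of $\tilde G$ vanishes. If $c>b$, then $|\tilde G(b,c)|\leqslant\lambda_b/\lambda_c\leqslant N^{-2}$. If $c<b$, we use that $\beta(r)=\beta_b$ for $2/N\leqslant\lambda_br\leqslant N$, and obtain
\[
|\tilde G(b,c)-\beta_b(b,c)|\leqslant\frac{\lambda_c}{\lambda_b}+2\Big(\frac2N+e^{-N}\Big)\leqslant\frac7N .
\]
Hence $\|\tilde G-G\|\leqslant7$. Lemma~\ref{lem:matrix}(iii) gives $\|u(1)\|_V\geqslant\eta(n/2-7)$.

\textbf{Step 3:} For $t\geqslant1$, each component of $u$ solves $y'+\Lambda y=0$. Since $\lambda_a\geqslant1$,
\[
\|u'\|^2_{\Leb^2(1,2;H)}\geqslant\tfrac12(1-e^{-2})\|u(1)\|_V^2\geqslant\tfrac14\|u(1)\|_V^2 .\qedhere
\]
\end{proof}

\subsection{The main result}

\begin{theorem}\label{thm:main}
Let $\omega$ be a modulus of continuity, and consider the condition
\begin{equation}\tag{IL}\label{IL}
\sup_{0<r\leqslant1}\omega(r)\lg_k(1/r)<\infty\qquad\text{for some integer }k\geqslant1 .
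\end{equation}
\begin{enumerate}
\item Suppose that \eqref{IL} holds. Let $T<\infty$, and let $A:[0,T]\to\cF_\kappa$ have bounded variation and modulus $\omega$. For all $f\in\Leb^2(0,T;H)$ and $u_0\in V$, the solution of \eqref{ACP} belongs to $\Sob^1(0,T;H)$ and takes its values in $V$. It satisfies
\[
\sup_{0\leqslant t\leqslant T}\|u(t)\|_V+\|u'\|_{\Leb^2(H)}+\|A(\cdot)u\|_{\Leb^2(H)}\lesssim_{\omega,T}\|f\|_{\Leb^2(H)}+\|u_0\|_V .
\]
\item Suppose that \eqref{IL} fails, and let $0<\eta\leqslant1$. There are spaces $V\hookrightarrow H$ and a form $A:[0,2]\to\cF_{1+5\eta}(\frac12,2)$ with modulus $\omega$, such that
\[
A\in\mathrm{W}^{1,1}(0,2;\mathcal L(V,V')),\qquad\Var(A)\leqslant\eta,
\]
which does not have maximal regularity. More precisely, for $u_0=0$ and some $f\in\Leb^2(0,2;H)$,
\[
u(1)\notin V\qquad\text{and}\qquad u\notin\Sob^1(0,2;H).
\]
The embedding is compact, $A$ is smooth on $[0,2]\setminus\{1\}$, and $A$ is constant and symmetric on $[1,2]$.
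\end{enumerate}
\end{theorem}

\begin{remark}
$\bullet$ Some moduli fail \eqref{IL}, for instance the least concave majorant of $1/\lg^*(1/r)$. Point (ii) therefore answers the question of the introduction in the negative.

$\bullet$ Symmetry in \cite{Die15} and the parameterized square root property in \cite{Fac17b} cannot be weakened to the uniform square root property. This remains so when $\kappa$ is arbitrarily close to $1$ and the variation is arbitrarily small.

$\bullet$ For forms of bounded variation, point (i) replaces the Dini condition discussed in Section~\ref{sec:review} by the optimal condition on the modulus.

$\bullet$ The counterexample is an abstract form. By \cite{Fac17b}, there is none among the elliptic operators treated there.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step 1:} Approximation in case (i). For $h=T/l$ with $l\in\mathbb N$, let $A^h(t)=A(h\lfloor t/h\rfloor)$ on $[0,T)$, and $A^h(T)=A^h(T-)$. This step form takes its values in $\cF_\kappa$ and has variation at most $v$. We claim that it satisfies \eqref{eq:K} with $K$ independent of $h$.

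Fix $s\in[0,T]$, and write $t=s+r$ in the first integral of \eqref{eq:K}. For $0<r<h$, the operator $A^h(s+r)$ takes at most two values. This part of the integral is bounded by Proposition~\ref{prop:moving}(i) for constant paths. For the rest, consider the path
\[
A_r=A(s)\quad(r<h),\qquad A_r=A^h(\min(s+r,T))\quad(r\geqslant h).
\]
It has variation at most $2v$, it is constant on $[T,\infty)$, and $\|A_r-A(s)\|\leqslant\omega(2r)\leqslant2\omega(r)$. By \eqref{IL}, Proposition~\ref{prop:moving}(ii) applies with $A_*=A(s)$. The second integral in \eqref{eq:K} is treated in the same way, using $A^h(\max(s-r,0))^*\in\cF_{\kappa'}$.

\textbf{Step 2:} Passage to the limit. By Proposition~\ref{prop:step}, the solutions $u^h$ for $A^h$ satisfy the estimate in (i), uniformly in $h$. Since $\|A^h(t)-A(t)\|\leqslant\omega(h)$, the energy estimate \eqref{eq:energy} shows that $u^h\to u$ in $\mathrm{C}^0([0,T];H)$. Weak compactness gives the bounds on $u(t)$ in $V$ and on $u'$ in $\Leb^2(H)$. The bound on $A(\cdot)u=f-u'$ follows. This proves (i).

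\textbf{Step 3:} The choice of parameters in case (ii). Fix $n\geqslant1$. Since \eqref{IL} fails, there are arbitrarily small $r>0$ with $\omega(r)\lg_{2n+1}(1/r)\geqslant80$. We take
\[
L_1=\lfloor\lg_{2n}(1/r)\rfloor ,
\]
with $r$ so small that $20\varepsilon\leqslant2^{-n}$, where $\varepsilon=1/\log L_1$. Let $A_n$ be the resulting form \eqref{eq:block}, on spaces $V^n\hookrightarrow H^n$.

By \eqref{eq:tower}, $\lg_{2n}(1/r_N)\leqslant L_1\leqslant\lg_{2n}(1/r)$, so $r_N\geqslant r$. We also have $\lg_{2n+1}(1/r)\leqslant\log(e+L_1+1)\leqslant2/\varepsilon$. Therefore $\omega(r_N)\geqslant\omega(r)\geqslant40\varepsilon$. By concavity and monotonicity,
\[
\omega(\tau)\geqslant40\varepsilon\min(1,\tau/r_N),\qquad\tau\geqslant0 .
\]
It follows from \eqref{eq:beta} that $A_n$ has modulus $\omega$ and that $\Var(A_n)\leqslant2^{-n}\eta$.

\textbf{Step 4:} The direct sum. Let $V=\bigoplus_nV^n$, $H=\bigoplus_nH^n$ and $A=\bigoplus_nA_n$. The embedding is compact, because the blocks are finite dimensional and their smallest eigenvalues $N^2$ tend to infinity. Square roots are computed block by block, so $A$ takes its values in $\cF_{1+5\eta}(\frac12,2)$. It has modulus $\omega$.

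The series $\sum_nA_n'$ converges absolutely in $\Leb^1(0,2;\mathcal L(V,V'))$. Hence $A\in\mathrm{W}^{1,1}$ and $\Var(A)\leqslant\eta$. The $n$-th block equals $\Lambda\oplus\Lambda$ outside $[1-2/N,1)$, and these intervals shrink to the point $1$. This gives the remaining properties of $A$.

Finally, let $f_n$ and $u_n$ be given by Lemma~\ref{lem:block}. The orthogonal sum $f=\sum_nn^{-1}f_n$ belongs to $\Leb^2(0,2;H)$, and its solution is $u=\sum_nn^{-1}u_n$. But
\[
4\sum_nn^{-2}\|u_n'\|_{\Leb^2(1,2;H)}^2\geqslant\sum_nn^{-2}\|u_n(1)\|_V^2\geqslant\eta^2\sum_{n\geqslant15}\Big(\frac12-\frac7n\Big)^2=\infty .
\]
Thus $u(1)\notin V$ and $u\notin\Sob^1(0,2;H)$.
\end{proof}

We end by returning to equations with finitely many switches.

\begin{corollary}\label{cor:switch}
Fix $\kappa>1$. Let $\mathfrak C(N)$ be the supremum of $\|\cM\|$ over all spaces $V\hookrightarrow H$, all $T>0$, and all step forms in $\cF_\kappa(\frac12,2)$ with at most $N$ jumps and variation at most $1$. Then, for large $N$,
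\[
c\lg^*N\leqslant\mathfrak C(N)\leqslant C^{\lg^*N}.
\]
\end{corollary}

\begin{proof}
Proposition~\ref{prop:moving}(i) gives \eqref{eq:K} with $K^2\leqslant C^{\lg^*N}$. The upper bound then follows from Proposition~\ref{prop:step}.

For the lower bound, take $L_1=\lceil e^{10}\rceil$, $\theta=\one_{(-\infty,1]}$ and $\eta=\min(\frac12,\frac{\kappa-1}5)$. The form \eqref{eq:block} has at most $N_n+1$ jumps, and its variation is at most $20\varepsilon\eta\leqslant1$. Since $\cM f=-u'$ on $(1,2)$, Lemma~\ref{lem:block} gives $\mathfrak C(N_n+1)\geqslant\eta(n/2-7)/8$. Given $N$, choose the largest $n$ with $N_n+1\leqslant N$. By \eqref{eq:tower} for $n+1$, we have $\lg^*N\leqslant2n+C$, which concludes the proof.
\end{proof}

We do not know the exact growth of $\mathfrak C(N)$ between these two bounds.

\end{document}
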